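\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{myproof}{\par\noindent{\em Proof:}\quad}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\mst}{mst}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\avg}{avg}

\title{Exact Energy Scaling and Gaussian Fluctuations\\ for Optimal Data Fusion in Random Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum energy needed to deliver the likelihood ratio of Markov random field hypotheses to a fusion center is studied for $n$ sensors placed i.i.d.\ in an expanding square. For $k$-nearest neighbor and disc dependency graphs, Anandkumar, Yukich, Tong and Swami bounded the asymptotic energy per sensor between two constants. It is shown here that, for policies that forward measurements and aggregate clique potentials, the optimal energy per sensor converges almost surely and in every $L^p$ to a limit strictly between these constants. The total energy satisfies a central limit theorem with positive variance. The results hold for every path-loss exponent $\nu>1$. Uniform placement is exactly optimal under nearest neighbor dependency when $\nu>2$, but loses an unbounded factor under disc dependency when $\nu<3$. Convergence of the energy per sensor is extended to Delaunay, Gabriel and spanning tree dependencies and, for uniform placement on a complete network, to policies with arbitrary coding.
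\end{abstract}

\begin{IEEEkeywords}
Data fusion, Markov random fields, Euclidean random graphs, subadditive functionals, central limit theorem.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{fusion} center that tests two hypotheses about a sensor field needs only one number, the log-likelihood ratio. When both hypotheses are Markov random fields, this number is a sum of potentials over the cliques of a dependency graph. The network has to bring the measurements of each clique together and then add up the potentials. We study the least energy with which this can be done, when a packet sent over distance $r$ costs $r^\nu$.

\subsection{Scalability of optimal fusion}

Let $\Ec_n^*$ be the least energy for $n$ randomly placed sensors. Anandkumar, Yukich, Tong and Swami \cite[Theorems 5 and 6]{AYTS} showed, for the $k$-nearest neighbor graph ($k$-NNG) and the disc graph, that
\begin{equation}\label{eq:old}
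\mu_- -o(1)\le \Ec_n^*/n\le \mu_+ +o(1),
\end{equation}
with errors tending to zero in $L^2$. The constant $\mu_-$ comes from the minimum spanning tree (MST). The constant $\mu_+$ comes from their policy DFMRF (Data Fusion for Markov Random Fields).

A policy is called scalable in \cite{AYTS} when its energy per sensor \emph{converges} to a finite constant. The bounds \eqref{eq:old} leave open whether the optimal policy has this property. They also leave open whether either constant is sharp, and whether a placement that minimizes the bounds minimizes the energy.

\subsection{Summary of results and contributions}

Let $\lambda$ be the overall sensor density and $\tau$ the placement pdf. Our main result, Theorem~\ref{thm:main}, replaces \eqref{eq:old} by
\[
\frac{\Ec_n^*}{n}\to\mu=\frac1\lambda\int\zeta(\lambda\tau(x))\,dx,
\qquad
\frac{\Ec_n^*-\E\Ec_n^*}{\sqrt n}\Rightarrow \Nc(0,\sigma^2),\quad \sigma^2>0 .
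\]
The first limit holds almost surely and in every $L^p$, and the function $\zeta$ does not depend on $\lambda$ or $\tau$. Theorem~\ref{thm:strict} shows that $\mu_-<\mu<\mu_+$, and that no choice of processors makes DFMRF asymptotically optimal.

The exact limit lets us compare placements (Theorem~\ref{thm:place}). Uniform placement is the unique optimum for the $k$-NNG when $\nu>2$. For the disc graph with $\nu<3$, clustered placements are better by a factor of order at least $\lambda^{(3-\nu)/2}$.

An extension of \eqref{eq:old} to Delaunay, Gabriel, MST and sphere of influence dependencies was anticipated in \cite{AYTS}. We prove convergence for all of these (Theorems~\ref{thm:main} and~\ref{thm:stab}).

We make two parts of the model of \cite{AYTS} specific. First, packets carry raw measurements or aggregates of potentials, as in \cite{ATSE} and in all the policies of \cite{AYTS}. Theorem~\ref{thm:coded} drops this restriction for uniform placement on a complete network. Second, \cite{AYTS} allows a sequence of energy spanners that may vary arbitrarily with $n$. We let the network follow a fixed local rule. For $\nu\ge2$, any network containing the Gabriel graph is covered as well.

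\subsection{Prior and related work}

Minimum cost fusion on a fixed network was related to the Steiner tree problem in \cite{ATSE}. Balister, Bollob\'as, Anandkumar and Willsky \cite{BBAW} added a latency constraint to the random model and studied the order of growth of the energy. We know of no earlier improvement of \eqref{eq:old}.

Limit theorems for sums over proximity graphs rest on stabilization \cite{KL,PY01,PY03}. That property is not known for optimal fusion. We use instead the partition method of Euclidean optimization \cite{BHH,Yukich}. Here the optimum consists of one multicast tree per sensor, coupled to each other and to a global aggregation tree. Our main geometric step is to show that it can be cut along a curve at a cost proportional to the length of the curve. This uses a path estimate of the kind familiar from Euclidean first-passage percolation \cite{HN}.

The passage from such a boundary estimate to Gaussian fluctuations is due to Su \cite{Su}, who builds on Aizenman and Wehr \cite{AW} and Chatterjee \cite{Chat}. Su treats planar tours, matchings and the Held--Karp bound, which are homogeneous of degree one. Lemma~\ref{lem:var} below is a form of Su's multiscale variance bound, and we include a proof for completeness. Our treatment of the sample size also parallels \cite{Su}.

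\section{System Model}

We write $D(x,r)$ for a closed disc. Fix $\nu>1$. The \emph{energy} of a graph $H$ on points of $\R^2$ is $w(H)=\sum_{xy\in H}|x-y|^\nu$, and $\mst(V)$ is the energy of the MST of $V$. The letters $c,C$ denote positive constants that may depend on the fixed parameters of the model.

\subsection{Stochastic model of sensor locations}

Let $Q=[-\frac12,\frac12]^2$, and let $X_1,X_2,\dots$ be i.i.d.\ with a pdf $\tau$ on $Q$ that is bounded away from zero and infinity. Fix $\lambda>0$ and put $L=\sqrt{n/\lambda}$. The sensors are at $V_i=LX_i$, $i\le n$. They form the set $\bfV_n$, and $V_1$ is the fusion center. The homogeneous Poisson process of intensity $a$ is $\Pc_a$.

\subsection{Dependency graphs}

The log-likelihood ratio on a finite node set $V$ is $\sum_c\phi_c(\mathbf y_c)$. Here $c$ runs over the maximal cliques of the dependency graph $G(V)$, and $\mathbf y_c$ denotes the measurements in $c$.

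\begin{definition}[Local Dependency Graph]
Fix $k\ge1$ and $M\ge1$. Put $r(x,V)=M(1+r_k)$, where $r_k$ is the distance from $x$ to its $k$th nearest other node ($r_k=\infty$ if $|V|\le k$). Let each $x\in V$ \emph{select} some nodes of $V\cap D(x,r(x,V))$ by a measurable, translation-invariant rule that depends only on $x$ and this set. The graph joining each node to those it selects is called \emph{local}.
\end{definition}

The $k$-NNG, the disc graph and their unions are local. So is the sphere of influence graph, with $k=1$ and $M=3$, if each edge is selected by the end with the larger nearest neighbor distance. Except in Theorem~\ref{thm:stab}, $G$ is local.

\subsection{Communication model and energy consumption}

The feasible links form an undirected \emph{network graph} on $V$. Let $d(x,y)$ be the least energy of a path from $x$ to $y$ in it. We assume, enlarging $M$ if necessary:
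\begin{itemize}
\item Whether $xy$ is a link depends only on $x$, $y$ and $V\cap D(x,M|x-y|)$, through a measurable rule invariant under translations and dilations.
\item The network is a $u$-energy spanner: $d(x,y)\le u|x-y|^\nu$ for all finite $V$ and all $x,y\in V$.
\end{itemize}
Examples are the complete graph, the Yao graph with at least seven cones, and the Gabriel graph when $\nu\ge2$; see \cite{Li}. The Gabriel graph has $u=1$, so every network containing it has the same optimal energy as the complete graph.

A packet on the link $xy$ costs $|x-y|^\nu$. It carries one raw measurement or one aggregate of potential values. Any node that holds $\mathbf y_c$ can evaluate $\phi_c$, whether or not it belongs to $c$. Nodes may store, copy and relay packets. The least energy of a policy that delivers the log-likelihood ratio to $o\in V$ is $\Ec^*(V,o)$, and $\Ec_n^*=\Ec^*(\bfV_n,V_1)$.

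\section{Minimum Energy Data Fusion}

The results of this section hold for arbitrary finite node sets.

\subsection{Optimal data fusion: a reformulation}

A \emph{plan} consists of connected subgraphs $A$ and $T_v\ni v$, $v\in V$, of the network graph such that, for every clique $c$, some node lies in $A$ and in all $T_v$, $v\in c$. That node \emph{serves} $c$. A subgraph may be a single node. The energy of the plan is $w(A)+\sum_v w(T_v)$.

A policy gives a plan of no greater energy with $o\in A$. Indeed, let $T_v$ consist of the links that carry the measurement of $v$, and let $A$ be the component of $o$ among the links that carry aggregates. Conversely, given such a plan, multicast each measurement on a spanning tree of $T_v$, evaluate each potential at one serving node, and add along a spanning tree of $A$. Hence $\Ec^*(V,o)$ is the least energy of a plan with $o\in A$.

Let $F(V,G)$ be the least energy of all plans, with no root prescribed. Put $F(V)=F(V,G(V))$ and $F(\emptyset)=0$. Adding edges to $G$ cannot decrease $F(V,G)$. Define
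\[
K(v)=K_G(v)=\sum_{x:\,xv\in G}d(x,v).
\]
To \emph{collect at} $v$ means to add to $T_x$ a cheapest path from $x$ to $v$, for each neighbor $x$ of $v$. This costs at most $K(v)$. If $v\in A$, then $v$ afterwards serves every clique containing it. Since the links of a plan connect $V$, and since we may collect at every node,
\begin{equation}\label{eq:basic}
\mst(V)\le F(V)\le u\mst(V)+\sum_vK(v)\le 2u|V|^2(\diam V)^\nu .
\end{equation}

\subsection{Minimum energy data fusion: local changes}

\begin{lemma}[Local changes]\label{lem:local}
\begin{enumerate}
\item If every clique of $G'$ that avoids $Z\subset V$ is a clique of $G$, then $F(V,G')\le F(V,G)+\sum_{v\in Z}K_{G'}(v)$.
\item $F(V)\le\Ec^*(V,o)\le F(V)+K(o)$.
\item In an optimal plan, $w(T_v)\le K(v)+K(x)+d(v,x)$ for all $x\ne v$.
\end{enumerate}
\end{lemma}

\begin{myproof}
Take an optimal plan. Each $T_v$ meets $A$, because $\{v\}$ is a clique. For all $v\in Z$, merge $T_v$ into $A$ and reset $T_v$ to $\{v\}$. This does not increase the energy. Then collect at each node of $Z$. This proves 1), and $Z=\{o\}$ gives 2). For 3), do the same with $Z=\{v,x\}$, but add to $A$ a cheapest path from $x$ to $v$ in place of $T_v$. The energy changes by at most $K(v)+K(x)+d(v,x)-w(T_v)$, and it cannot decrease.
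\end{myproof}

Part 3) bounds each multicast tree by a local quantity, although the optimization is global.

\subsection{Minimum energy data fusion: cutting and gluing}

Let $V^0$ be the disjoint union of the \emph{parts} $V^1$ and $V^2$. Fix an optimal plan for each $V^j$, and write $K_j$ for $K$ computed on $V^j$. Call a pair $xy$ \emph{mixed} if $D(x,M|x-y|)\cup D(y,M|x-y|)$ meets both parts. A pair that is not mixed lies in one part, and it is a link for that part exactly when it is a link for $V^0$. A set $Z\subset V^0$ \emph{covers} a plan if it contains both ends of every mixed link of the plan, and every $v$ for which $T_v$ has a mixed link.

\begin{lemma}[Cutting and gluing]\label{lem:cut}
Suppose that $Z$ meets each nonempty part, and contains every node whose selections in $V^0$ and in its own part differ. Put
\[
W=\sum_{j=0}^2\Bigl(u\mst(Z\cap V^j)+\sum_{v\in Z\cap V^j}K_j(v)\Bigr).
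\]
\begin{enumerate}
\item If $Z$ covers the plans of $V^1$ and $V^2$, then $F(V^0)\le F(V^1)+F(V^2)+W$.
\item If $Z$ covers the plan of $V^0$, then $F(V^1)+F(V^2)\le F(V^0)+W$.
\end{enumerate}
\end{lemma}

\begin{myproof}
In each covered plan, merge the $T_v$ with $v\in Z$ into $A$ and reset them to $\{v\}$. Then delete the mixed links of $A$. Every remaining component of $A$ contains a node of $Z$. Every such component, and every $T_v$, lies in one part and is feasible both for that part and for $V^0$.

We now build a plan for $V^j$, with $j=0$ in 1) and $j=1,2$ in 2). Keep the pieces that lie in $V^j$. Connect $A$ by routing the edges of the MST of $Z\cap V^j$, and collect at each node of $Z\cap V^j$. Cliques that meet $Z$ are now served. The graphs $G(V^0)$ and $G(V^1)\cup G(V^2)$ agree outside $Z$. So a clique that avoids $Z$ lies in one part and keeps its serving node, which is in the same part. The added energy is at most $W$.
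\end{myproof}

\section{Energy Scaling Laws}

\subsection{Exact scaling for optimal fusion}

\begin{theorem}[Exact Scaling of the Optimal Policy]\label{thm:main}
Let $\nu>1$ and let $G$ be local. For every $a>0$ the limits
\[
\zeta(a)=\lim_{R\to\infty}\frac{\E F(\Pc_a\cap RQ)}{R^2},\qquad
\chi(a)=\lim_{R\to\infty}\frac{\Var F(\Pc_a\cap RQ)}{R^2}
\]
exist in $(0,\infty)$. The function $\zeta$ is continuously differentiable and $\chi$ is continuous. Put
\[
\mu=\frac1\lambda\int_Q\zeta(\lambda\tau)\,dx,\qquad
\sigma^2=\frac1\lambda\int_Q\chi(\lambda\tau)\,dx-\Bigl(\int_Q\tau\,\zeta'(\lambda\tau)\,dx\Bigr)^2 .
\]
Then the following hold.
\begin{enumerate}
\item $\Ec_n^*/n\to\mu$ almost surely and in $L^p$ for all $p<\infty$. If $\tau\equiv1$, then $\E\Ec^*_n=\mu n+O(\sqrt n)$.
\item $\Var(\Ec_n^*)/n\to\sigma^2$ and $(\Ec_n^*-\E\Ec_n^*)/\sqrt n\Rightarrow\Nc(0,\sigma^2)$.
\item $\sigma^2>0$.
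\end{enumerate}
\end{theorem}

Thus the optimal policy is scalable in each of the four senses defined in \cite{AYTS}. We prepare the proof in the next subsection.

\subsection{Approximation by independent blocks}

Fix $0<a_0<a_1$. A \emph{sample} in a rectangle with sides at least $1$ is a Poisson process, or a fixed number of i.i.d.\ points, whose intensity function takes values in $[a_0,a_1]$. Constants are uniform over samples.

We need two estimates on paths. Let $[x]$ be the node nearest to a point $x$ of the rectangle. The distance $|x-[x]|$ has exponential tails. Routing through the nodes nearest to unit-spaced points of a segment gives
\begin{equation}\label{eq:chain}
\|d([x],[y])\|_p\le C_p(1+|x-y|),
\end{equation}
and this remains true if further nodes are inserted.

Next choose $\theta$ with $a_1\int_{\R^2}e^{|y|-\theta|y|^\nu}dy\le\frac12$. Consider the $m$-step sequences of distinct nodes that start in a given set $S$. The expected sum of $\exp(\text{length}-\theta\cdot\text{energy})$ over them is at most $a_1\,\mathrm{area}(S)2^{-m}$. By Markov's inequality,
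\begin{equation}\label{eq:path}
\Prb(\text{some such sequence has length}\ge\ell\text{ and energy}\le t)\le a_1\,\mathrm{area}(S)\,e^{\theta t-\ell}.
\end{equation}
For sequences that start at a fixed inserted point, the bound is $e^{\theta t-\ell}$.

A \emph{split} of a rectangle $\Lambda_0$ into closed sets $\Lambda_1,\Lambda_2$ is one of the following:
\begin{itemize}
\item a cut into two rectangles with sides at least $1$;
\item for a square partitioned into $m^2\ge4$ equal squares of side at least $1$, one of these squares and the union of the others.
\end{itemize}
In both cases $\Gamma=\Lambda_1\cap\Lambda_2$ is a connected curve.

\begin{lemma}[Boundary estimate]\label{lem:bdry}
Let $V$ be a sample in $\Lambda_0$ and let $1\le p<\infty$.
\begin{enumerate}
\item For a split with $\Gamma$ of length $\ell$, the difference $U=F(V)-F(V\cap\Lambda_1)-F(V\cap\Lambda_2)$ satisfies $\|U\|_p\le C_p\ell$. If $V$ is Poisson, then also $\E(|U|-C\ell)_+\le C\sqrt\ell$.
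\item For $z\in\Lambda_0$, $\|F(V\cup\{z\})-F(V)\|_p+\|K(z)\|_p\le C_p$, where $K$ is computed on $V\cup\{z\}$.
\end{enumerate}
\end{lemma}

\begin{myproof}See Appendix~\ref{app:bdry}.\end{myproof}

The boundary error of a block of side $R$ is of order $R$, the same order as its fluctuations. The next lemma shows that the random part of the error is smaller.

\begin{lemma}[Variance bound, after Su \cite{Su}]\label{lem:var}
Let $H$ be a square-integrable function of a Poisson process $\Pi$, and put $\Delta_b=H-\E[H\mid\Pi\setminus b]$. Let $B_0$ be a square of side $R\ge1$. Suppose that every dyadic subsquare $b$ of $B_0$ of side $r\ge1$, including $B_0$, satisfies
\begin{equation}\label{eq:hyp}
\E|\Delta_b|^3\le C_0r^3,\qquad \E(|\Delta_b|-C_0r)_+\le C_0\sqrt r .
\end{equation}
Then $\E\Delta_{B_0}^2\le\eta(R)R^2$, where $\eta$ depends only on $C_0$ and decreases to zero.
\end{lemma}

\begin{myproof}See Appendix~\ref{app:var}.\end{myproof}

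\begin{lemma}[Block approximation]\label{lem:block}
Let $\Pi$ be a Poisson sample in $LQ$, and partition $LQ$ into equal square blocks $B$ of side $R\ge1$. Then $U=F(\Pi)-\sum_BF(\Pi\cap B)$ satisfies
\[
|\E U|\le CL^2/R,\qquad \Var U\le\eta(R)L^2 .
\]
\end{lemma}

\begin{myproof}
Cut the square into strips and the strips into blocks. The cuts have total length at most $2L^2/R$, so Lemma~\ref{lem:bdry} bounds the mean.

Fix a block $B$, put $H=F(\Pi)-F(\Pi\cap B)$, and let $b$ be a dyadic subsquare of $B$ of side at least $1$. The variable
\[
H'=H-F(\Pi\setminus b)+F((\Pi\cap B)\setminus b)
\]
is the difference of the errors made in splitting $b$ from $LQ$ and from $B$. The latter error is zero if $b=B$. Since $\Delta_b=H'-\E[H'\mid\Pi\setminus b]$, Lemma~\ref{lem:bdry} and Jensen's inequality give \eqref{eq:hyp}. Finally $U-\E[U\mid\Pi\setminus B]=\Delta_B$. The Efron--Stein inequality \cite{ES} bounds $\Var U$ by the sum of the second moments of these variables, and Lemma~\ref{lem:var} applies to each.
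\end{myproof}

\noindent{\em Proof of Theorem~\ref{thm:main}:}\quad
For a Poisson sample $\Pi$, put $Y(B)=(F(\Pi\cap B),|\Pi\cap B|)$. By \eqref{eq:basic}, each moment of $Y(B)$ is bounded when the side of $B$ is bounded. The total variation distance between two Poisson processes is at most the $L^1$ distance between their intensities. So, for such blocks, the mean and covariance of $Y(B)$ are uniformly continuous in that distance. Below we fix $R\ge1$, let $L\to\infty$, and use blocks of side $R'=L/\lfloor L/R\rfloor$. Note that $R'\ge R$ and $R'\to R$.

\emph{Homogeneous input.} For $\Pi=\Pc_a$ let $\zeta_R(a)=R^{-2}\E F(\Pi\cap RQ)$ and $\Sigma_R(a)=R^{-2}\Cov Y(RQ)$. Both are continuous in $(R,a)$. Lemma~\ref{lem:block} with $R=1$ shows that $\Sigma_L$ is bounded. For general $R$ it then gives
\[
|\zeta_L-\zeta_{R'}|\le C/R,\qquad \|\Sigma_L-\Sigma_{R'}\|\le C\sqrt{\eta(R)}
\]
on $[a_0,a_1]$. Hence both families converge uniformly there, and $|\zeta_R-\zeta|\le C/R$. Differentiating the Poisson series shows that $a\zeta_R'(a)$ is the off-diagonal entry of $\Sigma_R(a)$. Therefore $\zeta$ is $C^1$ and
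\[
\Sigma_R(a)\to\Sigma(a)=\begin{pmatrix}\chi(a)&a\zeta'(a)\\ a\zeta'(a)&a\end{pmatrix}.
\]
Also $\zeta>0$, since $\mst(V)$ is at least half the sum of the $\nu$th powers of the nearest neighbor distances.

\emph{Inhomogeneous input.} Put $F_m=F(\{LX_1,\dots,LX_m\})$ with $L=\sqrt{n/\lambda}$. Let $N$ be Poisson with mean $n$, independent of the $X_i$. Then $F_N=F(\Pi)$, where $\Pi$ has intensity $\lambda\tau(y/L)$. Let $B(x)$ be the block containing $Lx$. Continuity of translations in $L^1$ gives
\[
\int_Q\int_{B(x)}|\tau(y/L)-\tau(x)|\,dy\,dx\to0 .
\]
It follows that
\[
\frac1n\sum_B\E F(\Pi\cap B)\to\frac1\lambda\int_Q\zeta_R(\lambda\tau),\qquad
\frac1n\sum_B\Cov Y(B)\to\frac1\lambda\int_Q\Sigma_R(\lambda\tau).
\]
The $Y(B)$ are independent with bounded third moments, so Lyapunov's theorem applies to their sum. Use Lemma~\ref{lem:block} and let $R\to\infty$. We find that $\E F_N/n\to\mu$, and that $(F_N-\E F_N,N-n)/\sqrt n$ has a centered Gaussian limit with covariance $\lambda^{-1}\int\Sigma(\lambda\tau)$. With $\alpha=\int\tau\zeta'(\lambda\tau)$, the variable
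\[
S_n=\bigl(F_N-\E F_N-\alpha(N-n)\bigr)/\sqrt n
\]
therefore converges to $\Nc(0,\sigma^2)$ and is asymptotically independent of $(N-n)/\sqrt n$.

\emph{Fixed number of sensors.} By Lemma~\ref{lem:bdry}, $\|F_{m+1}-F_m\|_p\le C_p$ for $n/2\le m\le2n$. Fix $t>0$ and condition on $0\le N-n\le t\sqrt n$. The limit law of $S_n$ is unchanged. The variable $S_n'=(F_n-\E F_N)/\sqrt n$ is independent of this event, and differs from $S_n$ by at most $Ct$ in conditional $L^1$ norm. Letting $t\to0$ gives $S_n'\Rightarrow\Nc(0,\sigma^2)$.

Resampling one sensor changes $F_n$ by at most $2C_p$ in $L^p$. Burkholder's inequality for the martingale that reveals the sensors in turn gives
\begin{equation}\label{eq:burk}
\|F_n-\E F_n\|_p\le C_p\sqrt n .
\end{equation}
As $S_n'$ is tight, its means are bounded, and so it is bounded in every $L^p$. Its mean therefore tends to $0$ and its variance to $\sigma^2$. In particular $\E F_n=\E F_N+o(\sqrt n)$. Convergence of $F_n/n$ in $L^p$ follows from \eqref{eq:burk}. Almost sure convergence follows from the case $p=4$ and the Borel--Cantelli lemma. If $\tau\equiv1$, then $\E F_N=L^2\zeta_L(\lambda)=\mu n+O(L)$.

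Lemmas~\ref{lem:local} and~\ref{lem:bdry} give $\|\Ec_n^*-F_n\|_p\le C_p$, which proves 1) and 2). Appendix~\ref{app:pos} shows that
\begin{equation}\label{eq:pos}
\chi(a)>a\zeta'(a)^2\qquad\text{for all }a>0 .
\end{equation}
Since $\alpha^2\le\int\tau\zeta'(\lambda\tau)^2$, this proves 3).\hfill$\Box$

\subsection{Comparison with MST and DFMRF}

As in \cite{AYTS}, suppose in this subsection that the network contains the MST. DFMRF chooses a processor in each maximal clique, forwards the measurements of the clique to it on cheapest paths, and aggregates along the MST. The constants in \eqref{eq:old} are the $L^2$ limits \cite{AYTS,PY03}
\[
\mu_-=\lim\frac{\mst(\bfV_n)}n,\qquad \mu_+=\lim\frac{\mst(\bfV_n)+u\,w(G(\bfV_n))}n .
\]

\begin{theorem}[Neither Bound is Attained]\label{thm:strict}
For the $k$-NNG with $k\ge1$, and for the disc graph with radius $\delta>0$, we have $\mu_-<\mu<\mu_+$. Moreover, for some $c>0$ and all large $n$, the expected energy of DFMRF is at least $(\mu+c)n$ under every choice of processors.
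\end{theorem}

\begin{myproof}See Appendix~\ref{app:strict}.\end{myproof}

\subsection{Minimum energy placement}

\begin{theorem}[Sensor Placement]\label{thm:place}
\begin{enumerate}
\item For the $k$-NNG, $\mu=\lambda^{-\nu/2}\zeta(1)\int_Q\tau^{1-\nu/2}dx$. If $\nu>2$, the uniform pdf is the unique minimizer. If $\nu=2$, all pdfs give the same limit.
\item For a disc graph of fixed radius, $\zeta(a)=\Theta(a^{(3-\nu)/2})$ as $a\to\infty$. If $\nu<3$ and $\lambda$ is large, there is a pdf $\tau>1/\lambda$ whose limit $\mu$ is smaller than that of the uniform pdf by a factor of at least $c\lambda^{(3-\nu)/2}$, with $c$ independent of $\lambda$.
\end{enumerate}
\end{theorem}

\begin{myproof}
For the $k$-NNG, $F(tV)=t^\nu F(V)$, so $\zeta(a)=a^{1-\nu/2}\zeta(1)$. Jensen's inequality gives the rest of 1).

Write $\zeta^\delta$ for the function belonging to disc radius $\delta$. Scaling gives $\zeta^\delta(a)=a^{1-\nu/2}\zeta^{\delta\sqrt a}(1)$. So the first claim of 2) amounts to $\zeta^\delta(1)=\Theta(\delta)$ as $\delta\to\infty$.

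For the upper bound, tile the region by squares of side $\delta$. Call the node nearest to the center of a tile its hub. Let $T_v$ join $v$ to the hubs of its own tile and of the surrounding eight, and obtain $A$ by routing the MST. A clique is served by the hub of the tile of any member. By \eqref{eq:chain}, the expected energy per node is $O(\delta)$.

For the lower bound, tile by squares of side $\delta/2$, and consider the left and right thirds of a tile. For large $\delta$, with probability at least $\frac12$, each holds at least $\delta^2/24$ nodes and, by \eqref{eq:path}, every path between them has energy at least $c\delta$. Nodes $x$ and $y$ in opposite thirds are adjacent in $G$, so $T_x$ meets $T_y$ and $w(T_x)+w(T_y)\ge c\delta$. Hence $w(T_v)\ge c\delta/2$ for all nodes of one of the two thirds. Summing over tiles gives $\zeta^\delta(1)\ge c'\delta$.

Finally, let $\lambda\tau$ equal $2+(\lambda-2)/\beta$ on a set of area $\beta$, and $2$ elsewhere. Since $\zeta(a)=o(a)$, we have $\lambda\mu\to\zeta(2)$ as $\beta\to0$. The uniform pdf gives $\lambda\mu=\zeta(\lambda)$.
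\end{myproof}

According to \cite[Theorem 8]{AYTS}, uniform placement minimizes $\mu_-$ and $\mu_+$ for the disc graph over the class $\tau>1/\lambda$. Part 2) shows that, for $2<\nu<3$ and large $\lambda$, this conclusion does not carry over to the optimal energy.

\subsection{Stabilizing dependency graphs and coded policies}

Now let $G$ be any measurable, translation-invariant graph rule. A node $x$ is \emph{$r$-stable} in $V$ if its set of neighbors is the same for all finite sets that agree with $V$ on $D(x,r)$. The rule is \emph{stabilizing} if, for each $a>0$, the origin is almost surely $r$-stable in $\Pc_a\cup\{0\}$ for some $r$. The Delaunay, Gabriel and relative neighborhood graphs and the MST are stabilizing \cite[Section 2]{PY03}.

\begin{theorem}[Stabilizing Dependency]\label{thm:stab}
Suppose that $G$ is stabilizing and that the variables $K(V_1)$, computed on $\bfV_n$, are uniformly integrable. Then $\Ec_n^*/n\to\lambda^{-1}\int_Q\zeta(\lambda\tau)\,dx<\infty$ in $L^1$, for a function $\zeta$ that does not depend on $\lambda$ or $\tau$. The hypotheses hold for the four graphs just listed.
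\end{theorem}

\begin{myproof}See Appendix~\ref{app:stab}.\end{myproof}

Last, we allow other packet contents. Let $G$ be local and the network complete. Let $\Phi(V,o)\ge0$ be the optimal energy in some class of policies, assumed measurable and translation invariant. We require only that policies can be composed:
\begin{equation}\label{eq:comp}
\Phi(V,o)\le\sum_j\Phi(V^j,o_j)+\sum_{v\in Z}K(v)+w(S).
\end{equation}
Here the $V^j$ are any disjoint subsets of $V$ (possibly none), every clique of $G(V)$ that avoids $Z$ is a clique of some $G(V^j)$, and $S$ is a connected graph on nodes of $V$ that contains $Z$, $o$ and all the $o_j$.

The right side of \eqref{eq:comp} is the cost of running the policies of the $V^j$, evaluating the remaining potentials on $Z$, and adding along $S$. For example, let measurements, potentials and packets take values in a finite abelian group, let each packet be an arbitrary function of all that its sender knows, and take the worst case over the potentials. The resulting optimum satisfies \eqref{eq:comp}.

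\begin{theorem}[Coded Policies]\label{thm:coded}
If $\tau\equiv1$ and \eqref{eq:comp} holds, then $\Phi(\bfV_n,V_1)/n$ converges to a finite constant in $L^p$ for all $p<\infty$.
\end{theorem}

\begin{myproof}See Appendix~\ref{app:coded}.\end{myproof}

\section{Conclusion}

The energy of optimal lossless fusion has an exact scaling constant and Gaussian fluctuations. The constant lies strictly between the MST and DFMRF bounds, and under disc dependency it can rank placements differently from both.

Several questions remain. We have no closed form for $\zeta$. The central limit theorem is centered at the mean, and we have not shown that $(\E\Ec_n^*-\mu n)/\sqrt n$ converges, even for uniform placement. For coded policies we have neither a central limit theorem nor a limit under nonuniform placement.

\appendices

\section{Proof of Lemma~\ref{lem:bdry}}\label{app:bdry}

In part 1) put $V^j=V\cap\Lambda_j$. In part 2) put $\Lambda_1=\Lambda_0$, $V^1=V$, $\Lambda_2=V^2=\Gamma=\{z\}$, $V^0=V\cup\{z\}$ and $\ell=1$. In both cases the following hold.
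\begin{itemize}
\item Every segment from $V^1$ to $V^2$ meets $\Gamma$.
\item Any $x,y\in\Lambda_j$ are joined by a curve in $\Lambda_j$ of length at most $3|x-y|$.
\item Each $\Lambda_j$ is a point or a connected union of (possibly overlapping) unit squares.
\end{itemize}
Choose $O(\ell)$ points $z_i$ along $\Gamma$, evenly spaced with spacing between $\frac12$ and $1$, so that every point of $\Gamma$ is within distance $1$ of one of them. In part 2) the only such point is $z$.

\subsection{Regular scales}

Let $\eps=1/(4\nu+12)$. An integer $s$ is \emph{regular} at $z\in\Gamma$ if, for $j=0,1,2$:
\begin{itemize}
\item[(R1)] For each $x\in D(z,4s)$, the disc $D(x,s^\eps)$ holds at most $s^{3\eps}$ nodes of $V^j$. If $x\in\Lambda_j$, this disc contains $\Lambda_j$ or holds at least $k+1$ nodes of $V^j$.
\item[(R2)] Every sequence of distinct nodes of $V^j\cap D(z,4s)$ whose ends are at least $s/4$ apart has energy at least $\sqrt s$.
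\end{itemize}
Let $I(z,s)$ be the indicator that $s$ is not regular. It depends only on the nodes in $D(z,5s)$. We claim that
\begin{equation}\label{eq:tail}
\E I(z,s)\le C\exp(-cs^\eps).
\end{equation}

We may take $s$ large. Suppose that (R1) fails at $x$, and let $x'$ be the nearest integer point. One possibility is that $D(x',s^\eps+1)$ holds more than $s^{3\eps}$ nodes. The other is that $\Lambda_j\cap D(x',s^\eps-1)$ holds at most $k$ nodes and has area at least $cs^\eps$. The area bound holds because $\Lambda_j$ is a connected union of unit squares that leaves $D(x,s^\eps)$. Chernoff bounds and a union bound over the $O(s^2)$ points $x'$ handle both events. For (R2), use \eqref{eq:path}. A sequence through the inserted point splits into two that start there, and one of them has length at least $s/8$. This proves \eqref{eq:tail}.

Let $s_0$ be a large constant, and let $\rho(z)\ge s_0$ be the least integer such that every $s\ge\rho(z)$ is regular at $z$.

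\subsection{Locality of optimal plans}

Fix $z\in\Gamma$ and put $s(x)=\max\{\rho(z),\lceil|x-z|\rceil\}$. The constants in this subsection do not depend on $s_0$. Since $|s(x)-s(y)|\le|x-y|+1$, we may choose $s_0$ so large that, for each of them,
\begin{equation}\label{eq:slow}
|x-y|\le Cs(x)^\eps\ \Longrightarrow\ \tfrac12s(x)\le s(y)\le2s(x),
\end{equation}
and consequently, taking $y=z$,
\begin{equation}\label{eq:near}
|x-z|\le Cs(x)^\eps\ \Longrightarrow\ |x-z|\le\rho(z)/4 .
\end{equation}

Work in one of the sets $V^j$. By (R1), a node $x$ selects only nodes within distance $2Ms(x)^\eps$. By \eqref{eq:slow}, all dependency edges at $v$ then have length at most $4Ms(v)^\eps$. By (R1) there are at most $Cs(v)^{3\eps}$ of them. Thus $K_j(v)\le Cs(v)^{1/4}$. The node nearest to $v$, if there is one, is within distance $s(v)^\eps$. Lemma~\ref{lem:local} now shows that an optimal plan has
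\begin{equation}\label{eq:tree}
w(T_v)\le Cs(v)^{1/4}<\sqrt{s(v)} .
\end{equation}

Let $xy$ be a link of an optimal plan. Then $d(x,y)=|x-y|^\nu$, or the link could be replaced by a cheaper path. Since $\nu>1$, we can fix an integer $m$ with $um(5/m)^\nu<1$. Divide a curve from $x$ to $y$ in $\Lambda_j$, of length at most $3|x-y|$, into $m$ equal arcs. If every division point had a node within distance $|x-y|/m$, we would get $d(x,y)\le um(5|x-y|/m)^\nu<|x-y|^\nu$. So some division point $q$ has no such node, and (R1) gives $|x-y|\le ms(q)^\eps$. As $|q-x|\le3|x-y|$, \eqref{eq:slow} yields, for either end $x$ of the link,
\begin{equation}\label{eq:link}
|x-y|\le Cs(x)^\eps .
\end{equation}

We check the hypotheses of Lemma~\ref{lem:cut} for
\[
Z=V^0\cap\bigcup_iD(z_i,\rho(z_i)).
\]
By (R1), each of these discs holds a node of every nonempty $V^j$. Suppose that the two selections of $x$ differ. Then $D(x,r(x,V^0))$ holds a node $y$ of the other part. Take $z=z_i$ within distance $1$ of the segment $xy$. By (R1), $|x-y|\le2Ms(x)^\eps$, so $x\in Z$ by \eqref{eq:near}.

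Now let $xy$ be a mixed link of one of the three plans. Some $z=z_i$ is within distance $1+(M+1)|x-y|$ of both ends. By \eqref{eq:link} and \eqref{eq:near}, both ends lie in $D(z,\rho(z)/4)$. Suppose that $xy\in T_v$ and $|v-z|>\rho(z)$, and put $s=s(v)$. Follow a simple path in $T_v$ from $x$ to $v$ until it first leaves $D(z,s/2)$. By \eqref{eq:link}, this portion stays in $D(z,s)$. Its ends are at least $s/4$ apart, so (R2) contradicts \eqref{eq:tree}. Thus $Z$ covers all three plans.

Note that (R2) for $j=0$ was used only to cover the plan of $V^0$. It is not needed for part 1) of Lemma~\ref{lem:cut}.

\subsection{The cost of the repair}

The disc $D(z_i,\rho(z_i))$ holds at most $C\rho(z_i)^3$ nodes, each with $K_j\le C\rho(z_i)^{1/4}$. To span $Z\cap V^j$, use a star in each disc and join the centers of consecutive stars. This gives
\[
W\le C\sum_i\rho(z_i)^{\nu+3}\le W^*:=C\sum_i\Bigl(1+\sum_{s\ge s_0}s^{\nu+3}I(z_i,s)\Bigr).
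\]
By \eqref{eq:tail}, $\|W^*\|_p\le C_p\ell$. Lemma~\ref{lem:cut} gives the $L^p$ bounds in both parts, since $K(z)\le W$ in part 2).

For a Poisson sample, $I(z_i,s)$ and $I(z_{i'},s)$ are independent when $|z_i-z_{i'}|>10s$. Hence $\Var\sum_iI(z_i,s)\le C\ell s\exp(-cs^\eps)$. Summing standard deviations over $s$ gives $\Var W^*\le C\ell$. Therefore $\E(|U|-\E W^*)_+\le C\sqrt\ell$.\hfill$\Box$

\section{Proof of Lemma~\ref{lem:var}}\label{app:var}

Let $I_r=R^{-2}\sum_b\E\Delta_b^2$, summed over the dyadic subsquares of side $r\ge1$. By \eqref{eq:hyp}, $I_r\le C$. Let $J\ge2$ be a power of two, and let $B$ be a dyadic subsquare of side $Jr$. Given $\Pi\setminus B$, expand $H$ into its orthogonal (Hoeffding) components $H_S$, where $S$ runs over sets of subsquares $b\subset B$ of side $r$. Then $\Delta_B=\sum_{S\ne\emptyset}H_S$ and $\Delta_b=\sum_{S\ni b}H_S$. Put
\[
g_b=H_{\{b\}}=\E[\Delta_b\mid\Pi\cap b,\ \Pi\setminus B],\qquad h_B=\Delta_B-\sum_bg_b .
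\]
Orthogonality gives $\sum_b\E\Delta_b^2\ge\E\Delta_B^2+\E h_B^2$. Averaging over $B$,
\[
I_r-I_{Jr}\ge\avg_B\E h_B^2/(Jr)^2 .
\]
In particular $I_r$ is nonincreasing in $r$. If $R\ge2J^J$, there are $J$ successive steps $r\mapsto Jr$. For one of them $I_r-I_{Jr}\le C/J$, and so $\avg_B\E|h_B|/(Jr)\le CJ^{-1/2}$. Fix that $r$.

Given $\Pi\setminus B$, the $g_b$ are independent and centered. Let $s_B^2$ be the conditional variance of their sum. Choose a smooth, even, convex $f\ge0$, with bounded first and third derivatives, that vanishes exactly on $[-C_0,C_0]$. Let $\psi(t)$ be the mean of $f$ under $\Nc(0,t^2)$. Then $\psi$ is convex and strictly increasing on $[0,\infty)$, and $\psi(0)=0$. Replace the $g_b$ one at a time by conditionally Gaussian variables, as in Lindeberg's argument. Since $\E|g_b|^3\le C_0r^3$, the total error is at most $CJ^2r^3/(Jr)^3$. Using the second bound in \eqref{eq:hyp},
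\[
\E\psi\Bigl(\frac{s_B}{Jr}\Bigr)\le\E f\Bigl(\frac{\Delta_B-h_B}{Jr}\Bigr)+\frac CJ
\le C\,\frac{\E|h_B|}{Jr}+\frac C{\sqrt J}.
\]
Jensen's inequality and $\E|\Delta_B|\le\E s_B+\E|h_B|$ now give
\[
\avg_B\frac{\E|\Delta_B|}{Jr}\le\psi^{-1}(CJ^{-1/2})+CJ^{-1/2}=:\gamma_J .
\]
By the Cauchy--Schwarz inequality and the third moment bound, $I_R\le I_{Jr}\le(C_0\gamma_J)^{1/2}$. Since $\gamma_J\to0$, the lemma follows.\hfill$\Box$

\section{Positivity of the Variance}\label{app:pos}

We prove \eqref{eq:pos} by finding block configurations that have exactly the mean number of nodes but much less than the mean energy.

Let $q$ be a large odd integer, $t=\sqrt{(2q-1)/a}$ and $h=t/q$. Thus $t\to\infty$ and $h\to0$ as $q\to\infty$. Divide a tile of side $t$ into $q^2$ square cells. Place a node at the center of each cell of the middle row and the middle column, which makes $at^2$ nodes. Fill a block $B$, whose side $R$ is a multiple of $t$, with such tiles. Let $\Xi$ be the set of configurations obtained by moving each node by at most $h/10$. Every $\xi\in\Xi$ has $aR^2$ nodes, and $\pi_0=\Prb(\Pc_a\cap B\in\Xi)>0$.

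The nodes of $\xi$ lie along a grid of lines. Call a pair of consecutive nodes on a line a step. A step can be routed with energy $O(h^\nu)$. For large $q$, dependency edges have length at most $2M$, so their ends are at most $C/h$ steps apart. Let $A$ consist of routes for all steps. Let $T_v$ consist of routes for the $O(1/h)$ steps within $C/h$ steps of $v$. Each clique is served by any of its members, so $F(\xi)\le CaR^2h^{\nu-1}$ with $C$ independent of $q$. Fix $q$ so large that $F(\xi)\le\zeta(a)R^2/2$.

Let $L$ be a multiple of $R$, let $\Pi=\Pc_a\cap LQ$, and let $B$ be a block that does not touch the boundary of $LQ$. We claim that, uniformly in $L$ and $\xi\in\Xi$,
\begin{equation}\label{eq:glue}
\E F(\xi\cup(\Pi\setminus B))\le F(\xi)+\E F(\Pi\setminus B)+C_qR .
\end{equation}
Apply Appendix~\ref{app:bdry} with $V^1=\xi$ and $V^2=\Pi\setminus B$, omitting (R2) for $j=0$. Only \eqref{eq:tail} needs to be checked. For $j=1$, (R1) and (R2) hold for all $s\ge s_0(q)$, because each tile holds more than $k$ nodes and distinct nodes are at least $h/2$ apart. For $j=2$ nothing has changed. For $j=0$, the upper bound in (R1) has the same tail, as $\xi$ contributes at most $C_qs^{2\eps}$ nodes. The lower bound follows from the cases $j=1,2$, because a disc that contains $\Lambda_2$ contains $\Lambda_0$. This proves \eqref{eq:glue}.

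Lemma~\ref{lem:bdry} and $|\zeta_R-\zeta|\le C/R$ give $\E F(\Pi)\ge\zeta(a)R^2+\E F(\Pi\setminus B)-CR$. Put $H=F(\Pi)-\zeta'(a)|\Pi|$. For a fixed large $R$ and all $\xi\in\Xi$,
\[
\E[H\mid\Pi\cap B=\xi]-\E H\le-\zeta(a)R^2/2+C_q'R\le-1 .
\]
The variables $\E[H\mid\Pi\cap B]-\E H$ are projections of $H$ on orthogonal subspaces. Hence $\Var H\ge(L/R-2)^2\pi_0$. Since $L^{-2}\Var H\to\chi(a)-a\zeta'(a)^2$, \eqref{eq:pos} follows.\hfill$\Box$

\section{Proof of Theorem~\ref{thm:strict}}\label{app:strict}

We use two finite patterns. Take $\Theta(n)$ disjoint squares of a fixed large side in $LQ$. With probability bounded below, the nodes in such a square are exactly a small perturbation of a given pattern placed at its center. So the number $J$ of these occurrences has $\E J\ge cn$. In both patterns $h>0$ is a small constant, with $h<\delta/2$ for the disc graph.

\emph{The lower bound.} The pattern consists of four collinear nodes $x_1,\dots,x_4$ with gaps $1.1h$, $h$, $1.1h$. Then $x_2x_3\in G$. The links $x_1x_2$, $x_2x_3$, $x_3x_4$ are the cheapest pairs leaving $\{x_1\}$, $\{x_1,x_2\}$, $\{x_4\}$ respectively. This remains true if the energies of all $3J$ such links are raised by a small $c>0$. They therefore belong to the MST for both sets of weights. It follows that a spanning tree that misses $J'$ of them has energy at least $\mst(\bfV_n)+cJ'$.

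Take an optimal plan. Form a spanning tree $S$ of $\bfV_n$ from a spanning tree of $A$ by joining each $v\notin A$ to its \emph{parent}, the next node on a cheapest path from $v$ to $A$. Let $\omega_v$ be the energy of this link, with $\omega_v=0$ for $v\in A$. Since $w(T_v)\ge d(v,A)$, the slack $w(T_v)-\omega_v$ is nonnegative, and
\[
F(\bfV_n)\ge w(S)+\sum_v\bigl(w(T_v)-\omega_v\bigr).
\]
In each occurrence $T_{x_2}$ meets $T_{x_3}$, so $T_v$ has a link at $v$ for some $v\in\{x_2,x_3\}$. There are three cases.
\begin{itemize}
\item If $v\in A$, the slack of $v$ is at least $(h/2)^\nu$.
\item If $v\notin A$ is the parent of some $x$, the slack of $x$ is at least $d(v,A)\ge(h/2)^\nu$.
\item Otherwise $v$ is a leaf of $S$, and $S$ misses one of the three links.
\end{itemize}
No slack is counted twice. Hence $F(\bfV_n)\ge\mst(\bfV_n)+cJ$, and $\mu>\mu_-$.

\emph{The upper bound.} For the disc graph put $k=1$ and $\ell=1+4\delta$; for the $k$-NNG put $\ell=1$. The pattern has a \emph{group} of $k$ nodes within distance $h^2$ of the origin, and a node $x$ at $(h,0)$. It also has a \emph{fence} of closely spaced nodes along the circle of radius $\ell$ and along the segment from $(-\ell,0)$ to $(-\ell/2,0)$. Perturbations are smaller than $h^2$.

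The group and $x$ form a clique. It is a component of $G$: every other node is farther than $\delta$ from it in the disc case, and has $k$ nearer nodes on the fence in the $k$-NNG case. No MST edge joins the clique to a node beyond the fence, because some fence node is closer to both ends. The clique and the fence are each connected by short edges. So exactly one MST edge joins them, namely the shortest, and it starts in the group. Thus $x$ is a leaf of the MST, attached to its nearest node $p$.

The plan of DFMRF has $A$ equal to the MST, and $w(T_x)+w(T_p)\ge|x-p|^\nu$. Serve the clique at $p$ instead. Let $T_x$ be the link $xp$, let $T_p=\{p\}$, and route the other group nodes to $p$ with energy $O(h^{2\nu})$. Then delete $x$ from $A$. This saves at least $|x-p|^\nu-O(h^{2\nu})\ge c$ per occurrence. So the energy of DFMRF is at least $F(\bfV_n)+cJ$.

Finally, take each processor to be the member of its clique with the least index. Each edge of $G$ is then routed in at most one direction, and the plan has energy at most $\mst(\bfV_n)+u\,w(G(\bfV_n))$. The same saving gives $\mu<\mu_+$.\hfill$\Box$

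\section{Proof of Theorem~\ref{thm:stab}}\label{app:stab}

Let the $r$-stable nodes select their neighbors in $G$, and let the other nodes select nothing.\footnote{Stability is a universally measurable property, which suffices.} This defines local graphs $G_r\subset G$ that increase with $r$. Their functions from Theorem~\ref{thm:main} increase to a limit $\zeta$. If $Z$ is the set of nodes that are not $r$-stable, Lemma~\ref{lem:local} gives
\[
\frac1n\E\bigl|F(\bfV_n,G)-F(\bfV_n,G_r)\bigr|\le\E[K(V_1);\,V_1\in Z].
\]
Seen from $V_1$, the other nodes in $D(V_1,r)$ converge in total variation to a Poisson process with the random intensity $\lambda\tau(X_1)$. Hence $\lim_r\limsup_n\Prb(V_1\in Z)=0$. By uniform integrability, the right side above tends to zero in the same sense. Theorem~\ref{thm:main} for $G_r$ and monotone convergence give the stated finite limit for $F(\bfV_n,G)/n$. The root adds at most $K(V_1)$.

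The four named graphs are almost surely subgraphs of the Delaunay graph, so we need uniform integrability only for that graph. Let $h_x$ be the distance from $x$ to the boundary of $LQ$. Condition on $V_1=x$ and $V_2=y$, and put $\ell=|x-y|$. If $xy$ is a Delaunay edge, one of the two half-discs with diameter $xy$ is empty. By convexity, each half-disc contains a triangle in $LQ$ with base $xy$ and height $\frac12\min\{\ell,\max(h_x,h_y)\}$. So the probability of an edge is at most
\[
P(x,y)=2\exp\bigl(-c\ell\min\{\ell,\max(h_x,h_y)\}\bigr).
\]
On $\{h_{V_1}\ge1\}$ the longest edge at $V_1$ therefore has exponential tails, and $K(V_1)$ has a bounded second moment. By \eqref{eq:chain} and the Cauchy--Schwarz inequality,
\[
\E[K(V_1);\,h_{V_1}<1]\le\frac Cn\iint_{h_x<1}(1+\ell)P(x,y)^{1/2}\,dx\,dy .
\]
Pairs with $\ell\le n^{1/10}$ contribute $O(n^{4/5})$ to the integral. Longer pairs contribute $o(1)$ unless $h_x,h_y\le(\log n)^2/\ell$. Among the remaining pairs, those with $t\le\ell<2t$ have measure $O(\sqrt n(\log n)^4/t)$. Summing over dyadic $t$, they contribute $O(\sqrt n(\log n)^5)$. The expectation thus tends to zero, which proves uniform integrability.\hfill$\Box$

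\section{Proof of Theorem~\ref{thm:coded}}\label{app:coded}

Put $\varphi(V)=\max_o\Phi(V,o)$ and $\varphi(\emptyset)=0$. Taking $Z=V$ in \eqref{eq:comp} gives $\varphi\le\mst+\sum_vK(v)$. So $\varphi$ obeys the last bound in \eqref{eq:basic}. By Theorem~\ref{thm:main} and Lemma~\ref{lem:bdry}, $\varphi(\bfV_n)/n$ is bounded in every $L^p$. It suffices to prove convergence in probability.

Consider a sample in a rectangle with sides between $\ell/3$ and $\ell$, for large $\ell$. Except with probability $O(\ell^{-p})$ for every $p$, each disc of radius $\log\ell$ centered in the rectangle holds between $k+1$ and $(\log\ell)^3$ nodes. Then selections are determined within distance $C\log\ell$, and $K(v)\le(\log\ell)^C$ for all $v$. Any $j$ nodes have a spanning tree of Euclidean length $O(\ell\sqrt j)$. Routing it through nearby nodes connects them with energy at most $(\ell\sqrt j+j)(\log\ell)^C$. Consequently, if there are at most two sets $V^j$ and $|Z|\le\ell(\log\ell)^C$, we can choose $S$ so that
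\begin{equation}\label{eq:crude}
\sum_{v\in Z}K(v)+w(S)\le\ell^{7/4}.
\end{equation}

For a straight cut, let $Z$ consist of the nodes within distance $C\log\ell$ of it. Then \eqref{eq:crude} gives
\[
\E\bigl(\varphi(V)-\varphi(V^1)-\varphi(V^2)\bigr)_+\le C\ell^{7/4}.
\]
Partition $LQ$ into blocks of side $R'=L/\lfloor L/R\rfloor$ by repeatedly cutting the longer side as evenly as the block grid allows. Aspect ratios stay at most $3$, and $O(L^2/(4^iR^2))$ rectangles have size of order $2^iR$. Therefore, with $\Pi=\Pc_\lambda\cap LQ$,
\[
\E\Bigl(\varphi(\Pi)-\sum_B\varphi(\Pi\cap B)\Bigr)_+\le CL^2R^{-1/4}.
\]
Let $\kappa=\liminf_RR^{-2}\E\varphi(\Pc_\lambda\cap RQ)$. The block terms are independent with bounded variance, and their mean is continuous in $R'$. Let $L\to\infty$, and then $R\to\infty$ along a sequence that attains $\kappa$. This gives $\E(\varphi(\Pi)/L^2-\kappa)_+\to0$. The means have lower limit $\kappa$, so $\varphi(\Pi)/L^2\to\kappa$ in $L^1$.

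Realize $\Pi$ as $\{LX_1,\dots,LX_N\}$. When $|N-n|\le\sqrt n$, apply \eqref{eq:comp} with $V$ the larger and $V^1$ the smaller of $\Pi$ and $\bfV_n$. Let $Z$ consist of the nodes within distance $C\log L$ of $V\setminus V^1$. By \eqref{eq:crude}, outside an event of probability $o(1)$,
\begin{align*}
\Phi(\bfV_n,V_1)&\le\varphi(\Pi)+L^{7/4}&&\text{if }n-\sqrt n\le N\le n,\\
\Phi(\bfV_n,V_1)&\ge\varphi(\Pi)-L^{7/4}&&\text{if }n\le N\le n+\sqrt n .
\end{align*}
Both conditions on $N$ have probability bounded below and are independent of $\bfV_n$. Hence $\Phi(\bfV_n,V_1)/n\to\kappa/\lambda$ in probability.\hfill$\Box$

\end{document}
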